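# Separations in query complexity without pointers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ambainis, Balodis, Belovs, Lee, Santha and Smotrovs constructed a total Boolean function on $N$ bits with deterministic query complexity $\Omega(N/\log N)$, zero-error randomized complexity $\tilde O(N^{1/2})$, and quantum complexity $\tilde O(N^{1/4})$. We give a short proof, with the lower bound improved to $\Omega(N)$. Our function has no pointers. It asks whether one of $n$ sets is empty and comes with a small hitting set for the others. One four-step algorithm gives both upper bounds, and its analysis rests on the inequality $(1+p)(1-p)\le 1$.

## 1. Introduction

Write $D$, $R_0$, $R_1$, $Q$ and $Q_E$ for deterministic, zero-error (expected), one-sided-error, bounded-error quantum and exact quantum query complexity [BdW]. The quantum error is at most $1/10$. A one-sided algorithm always rejects negative inputs and accepts positive ones with probability at least $1/2$. All queries are to bits, and $\tilde O$ hides polylogarithmic factors.

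The main theorem of Ambainis et al. is the following.

**Theorem ([ABB+]).** *There is a total Boolean function $f$ on $N$ bits with $D(f)=\Omega(N/\log N)$, $R_0(f)=\tilde O(N^{1/2})$ and $Q(f)=\tilde O(N^{1/4})$.*

This refuted a conjecture of Saks and Wigderson [SW]. Both exponents are optimal, since total functions satisfy $D\le R_0^2$ (see [BdW]) and $D=O(Q^4)$ [ABKRT].

### Previous proofs

The proof in [ABB+] adds back pointers and a balanced tree to the pointer function of Göös, Pitassi and Watson [GPW]. The unmodified function gives only $R_0=\tilde O(D^{3/4})$ [MS], which is tight for it [RS]. The cheat-sheet method [ABK] recovers some of the separations in [ABB+].

Recently, Ben-David and Kothari [BK] and Ambainis, Iraids and Kokainis [AIK] constructed functions with certificate complexity $C=\Omega(n^2)$ and $Q=\tilde O(\sqrt n)$. The short proof in [BK], which uses $\tilde O(n^3)$ input bits and quantum sink finding, is the simplest earlier route we know to the quartic gap. These functions cannot give the gap between $D$ and $R_0$, because $R_0\ge C$. For that gap [ABB+] remains the reference [Kot], and we know of no earlier proof that avoids its construction.

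### What is new

Let $n$ be a multiple of 3 and put $k=\lceil\log_2 n\rceil$. The input consists of sets $X_1,\dots,X_n,Y_1,\dots,Y_n\subseteq[n]$, each given by its characteristic vector, so it has $N=2n^2$ bits. We call the elements of the ground set *points*. An index $b$ **wins** if

$$
X_b=\emptyset,\qquad |Y_b|\le k,\qquad Y_b\cap X_j\neq\emptyset\ \text{ for all } j\ne b. \tag{1}
$$

Let $f=1$ if some index wins, and $f=0$ otherwise.

**Theorem 1.** *This total Boolean function satisfies*

$$
D(f)\ge n^2/3,\qquad R_0(f)=O(n\log^2 n),\qquad Q(f)=\tilde O(\sqrt n).
$$

Theorem 1 implies the theorem of [ABB+], with $\Omega(N)$ in place of $\Omega(N/\log N)$. Other input lengths are handled by adding dummy variables. The two proofs compare as follows.

| | [ABB+] | Here |
|---|---|---|
| Input | A bit and three pointers per cell | Plain bits |
| Positive inputs | Four conditions, including a pointer tree and back pointers | Condition (1) |
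| Zero-error bound | Sampling tests at successive scales, with a fallback that reads the whole input | One loop and one expectation |
| Quantum bound | A second algorithm with its own analysis | The same loop and analysis |
| Quantum tools | Approximate counting, and amplitude amplification around Grover searches | Maximum finding, with no nested calls |

Sections 2–4 contain the whole proof. The only external result they use is quantum maximum finding.

The abstract of [ABB+] also announces a second function, which separates $R_0$ from $R_1$ and $Q_E$. Section 5 gives a short, independent proof of that statement. We do not treat the further variations in [ABB+].

### Sources of the ideas

The adversary's rule of stalling for a fixed number of queries in each block comes from [GPW, ABB+]. Our algorithm is a form of the randomized method of Grigoriadis and Khachiyan for matrix games [GK], with a product potential as in Koufogiannakis and Young [KY]. Doubling weights to exploit a small hitting set goes back to Clarkson [Cla] and to Brönnimann and Goodrich [BG]. Quantum speedups for matrix games appear in [vAG, LCW]. None of these results is assumed here. Our contribution is the total function (1), which this method decides with zero error.

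## 2. The deterministic lower bound

Call the $2n$ bits of $X_j$ and $Y_j$ *block $j$*. We may assume that no query is repeated. The adversary answers 0 to every query to a $Y$-bit. It answers a query to $X_j$ with 0 if the query is among the first $n/3$ queries to block $j$, and with 1 otherwise.

Suppose the algorithm stops after fewer than $n^2/3$ queries. We exhibit a negative and a positive input that agree with all the answers.

*The negative input.* Set all unqueried $X$-bits to 1 and all unqueried $Y$-bits to 0. Each $X_j$ then misses at most $n/3$ points. In particular, no $X_j$ is empty, so $f=0$.

*The positive input.* Some block $b$ received fewer than $n/3$ queries, all answered 0. We modify the negative input in this block only. Let $U$ be the set of points whose bit in $Y_b$ was not queried. Since $|U|>2n/3$, every $X_j$ contains more than half of $U$.

Draw $k$ independent uniform points of $U$. They all miss a given $X_j$ with probability at most $2^{-k}\le1/n$. By a union bound over the $n-1$ indices $j\ne b$, some choice of these points meets every such $X_j$. Let $Y_b$ consist of those points and let $X_b=\emptyset$. Then $b$ wins.

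Hence $D(f)\ge n^2/3$. ∎

## 3. The zero-error algorithm

The algorithm ignores the sets $Y_j$ until its final test. Before that, it uses only the fact that a positive input has a small hitting set.

Maintain a weight $w_i$ on each point $i$, initially 1, and a set $S$ of indices, initially $[n]$. Put $W=\sum_i w_i$ and $\Phi=W\cdot|S|$.

> For $t=1,2,\dots$:
>
> 1. Independently draw a point $i$ with probability $w_i/W$ and a uniform index $j\in S$.
> 2. If $X_j=\emptyset$, stop: accept if $j$ wins, and reject otherwise.
> 3. Double the weight of every point of $X_j$. Remove from $S$ every $c$ with $i\in X_c$.
> 4. If now $\Phi<2^{t/k}$, reject.

Step 4 ensures that $S$ is nonempty whenever a round begins.

**The algorithm never errs.** If $X_j=\emptyset$, then by (1) no other index can win. So step 2 is correct.

Now suppose $b$ wins and the algorithm reaches step 4 of round $t$. Then $b\in S$, because $X_b$ is empty. Each of the $t$ sets $X_j$ drawn so far was nonempty, so it had $j\ne b$ and met $Y_b$. Thus one of the at most $k$ points of $Y_b$ has been doubled at least $t/k$ times. Therefore $\Phi\ge2^{t/k}$, and step 4 does not reject.

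**The algorithm stops quickly on every input.** Fix the state at the start of a round and let $p=\Pr[i\in X_j]$. Let $W'$ and $S'$ be the values that step 3 would produce, whether or not step 2 stops the algorithm.

The total weight $W'$ depends only on $j$ and has mean $(1+p)W$. The size $|S'|$ depends only on $i$ and has mean $(1-p)|S|$. Since $i$ and $j$ are independent,

$$
\mathbb E\bigl[W'\,|S'|\bigr]=(1+p)(1-p)\,W|S|\le\Phi .
$$

Let $\Phi_t$ be the value of $\Phi$ after round $t$, or 0 if the algorithm has stopped by then. The inequality gives $\mathbb E[\Phi_t]\le\Phi_0=n^2$. If the algorithm is still running after round $t$, then $\Phi_t\ge2^{t/k}$. By Markov's inequality, this has probability at most $n^2\,2^{-t/k}\le 2^{2k-t/k}$. Thus, for every integer $r\ge0$,

$$
\Pr[\text{more than }2k^2+rk\text{ rounds}]\le2^{-r}. \tag{2}
$$

The expected number of rounds is therefore $O(k^2)$.

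A round makes at most $2n$ queries: it reads $X_j$, and bit $i$ of each $X_c$. The final test in step 2 reads $Y_j$ and, if $|Y_j|\le k$, at most $k$ bits of each $X_c$. Hence $R_0(f)=O(nk^2)=O(n\log^2n)$. ∎

## 4. The same algorithm with quantum queries

We use the following standard consequence of Grover search.

**Maximum finding (Dürr and Høyer [DH]).** *Suppose each of the numbers $a_1,\dots,a_n$ can be computed deterministically with $q$ queries. Then the first index maximizing $a_i$ can be found, with error probability at most $\delta$, using $O(q\sqrt n\log(1/\delta))$ quantum queries.*

One call performs either of two tasks.

* *Search.* If $a_i\in\{0,1\}$, find an index with $a_i=1$ or learn that there is none.
* *Sampling.* If the $a_i$ are nonnegative and not all zero, draw $i$ with probability proportional to $a_i$. To do this, first draw independent exponential variables $E_1,\dots,E_n$ of mean 1, which costs no queries. Then maximize $a_i/E_i$. This works because $E_i/a_i$ is exponential with rate $a_i$, so it is the smallest with probability $a_i/\sum_\ell a_\ell$.

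Run the algorithm of Section 3 for at most $T=2k^2+5k$ rounds, and reject if it has not stopped. Replace step 4 by "if $S=\emptyset$, reject."

The modified algorithm still accepts only after verifying a winner. On a positive input neither version of step 4 ever rejects, so by (2) it accepts with probability at least $31/32$.

To implement it, store only the pairs $(i_1,j_1),\dots,(i_t,j_t)$ drawn in the completed rounds. Any single weight or membership in $S$ can be computed with $t\le T$ queries, since

$$
w_i=2^{|\{s\le t\,:\ i\in X_{j_s}\}|},\qquad c\in S\iff i_1,\dots,i_t\notin X_c .
$$

So step 3 needs no queries, step 1 is two samplings, and step 4 is one search.

In step 2, one search tests whether $X_j$ is empty. If it is, at most $k+1$ searches, each for a point not yet found, either list $Y_j$ or show that $|Y_j|>k$. In the first case, one more search looks for an index $c\ne j$ with $X_c\cap Y_j=\emptyset$, at a cost of at most $k$ queries per index.

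There are at most $4T+k+2\le5T$ calls, each with $q\le T$. Take $\delta=1/(100T)$. The run then differs from a run with error-free calls with probability at most $1/20$. The total error is at most $1/32+1/20<1/10$, and

$$
Q(f)=O(T^2\sqrt n\,\log T)=\tilde O(\sqrt n).
$$

This completes the proof of Theorem 1. ∎

## 5. The second separation

Replacing the hitting set by an unsorted list of witnesses gives the other result announced in [ABB+]. Stronger separations, against certificate complexity, are now known [BK, AIK]. We include this proof for completeness.

**Theorem 2 ([ABB+]).** *There is a total Boolean function $g$ on $N$ bits with $R_0(g)=\Omega(N/\log N)$ and $R_1(g),\,Q_E(g)=\tilde O(\sqrt N)$.*

*Proof.* Let $n\ge2$ be a power of two. The input consists of sets $X_1,\dots,X_n\subseteq[n]$ and lists $L_1,\dots,L_n$, each with $2n$ entries from $[n]^2$. Thus $N=\Theta(n^2\log n)$.

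An entry $(i,j)$ is a *witness against $j$* if $i\in X_j$. Reading and checking an entry costs $O(\log n)$ queries. In this section, $b$ *wins* if $X_b=\emptyset$ and $L_b$ contains a witness against every $j\ne b$. There is at most one winner, and $g=1$ exactly when there is one.

**Lower bound.** Fix the lists arbitrarily. As in [ABB+], let $X_j=\{r_j\}$ with the $r_j$ independent and uniform. All these inputs are negative. Consider any decision tree that computes $g$.

For each $j$, the tree must either query bit $r_j$ of $X_j$ or touch more than $n$ entries of $L_j$. Otherwise we could empty $X_j$ and write the pairs $(r_c,c)$, $c\ne j$, into untouched entries of $L_j$. This would make $j$ win without changing any answer.

Condition on all $r_c$ with $c\ne j$. Until it sees a 1 in $X_j$, the tree queries the bits of $X_j$ in a fixed order. With probability at least $1/2$, the bit $r_j$ is not among the first $n/2$ in this order. In that case either alternative costs more than $n/2$ queries to $X_j$ and $L_j$. Summing over $j$, the tree makes at least $n^2/4$ queries in expectation. A zero-error algorithm is a distribution over such trees, so $R_0(g)\ge n^2/4$.

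**Upper bounds.** Start with $S=[n]$. For $s=n-1,\dots,1$, perform the following step, at whose start $|S|=s+1$.

> Let $c=\min S$. Draw $m_s=\lceil(2n/s)\ln(2n)\rceil$ independent uniform positions in $[2n]$, and check those entries of $L_c$. If they include a witness against a member of $S$, remove one such member. Otherwise remove $c$.

Then test whether the remaining index wins, by reading its set and checking its whole list. The total cost is $O(n\log^3n)$ queries.

Suppose $b$ wins. For $j\ne b$, let $\pi(j)$ be the first position in $L_b$ that holds a witness against $j$. These positions are distinct. Call a step *lucky* if it draws a position $\pi(j)$ with $j\in S\setminus\{b\}$, whether or not $c=b$.

A lucky step cannot remove $b$: there is no witness against $b$, and if $c=b$ the step finds a witness against another member of $S$. So, given any history in which all earlier steps were lucky, $b\in S$ and step $s$ is lucky with probability exactly

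$$
p_s=1-\Bigl(1-\frac{s}{2n}\Bigr)^{m_s}\ge1-\frac1{2n}.
$$

Accept if the remaining index wins and every step was lucky. The second condition needs no more queries, because the final test reveals $\pi$. Negative inputs are never accepted. Every positive input is accepted with the same known probability $p=\prod_s p_s\ge1/2$. Hence $R_1(g)=O(n\log^3n)$.

For the exact quantum bound, also require that an independent coin of bias $1/(4p)$ lands heads. The acceptance probability is now exactly $g/4$. (A verified certificate is used in a similar way to fix the acceptance probability in [AIK].) One round of amplitude amplification [BHMT] makes three calls to the reversible version of an algorithm or its inverse, and changes its acceptance probability from $\sin^2\theta$ to $\sin^23\theta$. It sends $0$ to $0$ and $1/4$ to $1$. Hence $Q_E(g)=O(n\log^3n)$. ∎
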